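\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title[Separability of Almost Connected Pro-Lie Groups]{Separability of Almost Connected Pro-Lie Groups without Structure Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leiderman, Morris and Tkachenko proved that three properties of an almost connected pro-Lie group are equivalent: being separable, having weight at most the cardinality $\cont$ of the continuum, and being homeomorphic to a subspace of a separable Hausdorff space. They deduced this from the Hofmann--Morris structure theorem for such groups and from the dyadicity of compact groups. We give a short direct proof that uses neither. The identity component is handled by linear algebra and the exponential function of finite-dimensional Lie groups, and the group of components by a choice of coset representatives in finite groups.

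We also give short proofs of the same authors' theorems on closed embeddings into separable connected pseudocompact groups and into separable path-connected, locally path-connected groups.
\end{abstract}

\maketitle

\section{Introduction}
Spaces and groups in this article are Hausdorff. We write $w(X)$ for the \textit{weight} of a space $X$, the least size of a base. The \textit{pseudocharacter} $\psi(X)$ is the least infinite cardinal $\kappa$ such that each singleton in $X$ is an intersection of at most $\kappa$ open sets. The identity of a group $G$ is denoted by $e$, its connected component by $G_0$, and the subgroup generated by a set $S$ by $\hull{S}$.

Separability is not inherited by closed subgroups in general, although Comfort and Itzkowitz \cite{CI} showed that it is for locally compact groups. The main theorem of Leiderman, Morris and Tkachenko \cite[Theorems~3.1 and~3.9]{LMT} says that an almost connected pro-Lie group $G$ is separable exactly when $w(G)\leq\cont$, and that $G$ is separable whenever it is homeomorphic to a subspace of a separable Hausdorff space. Related bounds for the weight of Lindel\"of $\Sigma$-spaces and groups were found later by Tkachenko \cite{Tk}.

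The deduction in \cite{LMT} is brief, but it starts from a deep result: $G$ is homeomorphic to $\R^\kappa\times\{0,1\}^\lambda\times B$ for some compact connected group $B$. For connected groups this is reached in the twelfth chapter of the monograph of Hofmann and Morris \cite[Theorem~12.81]{HMbook}, and the general case takes a further paper \cite[Corollary~8.9]{HM2}. The factor $B$ is then treated by means of the dyadicity of compact groups. We know of no earlier proof that avoids the structure theorem.

In Section~\ref{Sec:Lie} we prove the whole theorem from the definition of a projective limit and the textbook facts recalled in Section~\ref{Sec:Back}. Each of the two hypotheses gives $\psi(G)\leq\cont$. From this inequality we obtain in turn that $G_0$ is separable (Proposition~\ref{Pr:comp}), that $\psi(G/G_0)\leq\cont$ (Lemma~\ref{Le:quot}), and that $G/G_0$ is separable (Lemma~\ref{Le:prof}). The separability of $G$ follows (Theorem~\ref{Th:main}). Thus there is no need to split $G$ as a product or to find compact subgroups in it.

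The ingredients have earlier sources, although we prove each of them here. That the exponential image generates a dense subgroup of $G_0$ is due to Hofmann and Morris \cite[Lemmas~3.20--3.24]{HMbook}, who also use the linear duality behind Lemma~\ref{Le:lin}. Gl\"ockner \cite{Gl} applied this density to shorten other proofs in their theory. Passing to the pseudocharacter, and using the completeness of a subgroup to control a quotient, are ideas from the proof of \cite[Theorem~3.12]{LMT}. There they serve to extend the main theorem, and here they serve to prove it. Lemma~\ref{Le:prof} is classical, as is its proof by a well-ordered chain of subgroups (compare \cite[Theorem~9.15]{HR}). Our contribution is to show that these elementary pieces suffice.

In Section~\ref{Sec:Emb}, which does not depend on Section~\ref{Sec:Lie}, we reprove the closed embedding theorems \cite[Theorems~4.1, 4.3 and~6.1]{LMT}. We keep the diagonal, the $\Sigma$-product and the step functions used there. The change is that each enveloping group is defined by the eventual value of its elements rather than by generators, which removes all computations with words.

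\section{Background Results}\label{Sec:Back}
The proof of the main theorem uses the following standard facts.

\begin{theorem}\label{Th:DG}{\rm (De Groot, \cite[Theorem~3.3]{Hodel})}
Separable regular spaces, and hence separable topological groups, have weight at most $\cont$.
\end{theorem}

\begin{theorem}\label{Th:HMP}{\rm (Hewitt--Marczewski--Pondiczery, \cite[Theorem~11.2]{Hodel})}
A product with at most $\cont$ factors, all of them separable, is separable.
\end{theorem}

\begin{theorem}\label{Th:vD}{\rm (See \cite[Theorems~7.3 and~7.7]{HR})}
For any topological group $G$, the group $G/G_0$ is totally disconnected. In a compact totally disconnected group, each neighborhood of $e$ contains an open normal subgroup.
\end{theorem}

Lie groups are real and finite-dimensional, and may have any number of components. The exponential function $\exp\colon L(H)\to H$ of a Lie group $H$ is continuous, it is injective near $0$, and its image generates $H_0$. A continuous homomorphism $p$ of Lie groups induces, functorially, a linear mapping $L(p)$ of their Lie algebras with $p\circ\exp=\exp\circ L(p)$. This is all the Lie theory we need.

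\begin{definition}\label{Def:pro}{\rm (Hofmann--Morris, \cite{HMbook})}
Consider a projective system of Lie groups $G_i$ and continuous homomorphisms $p_{ij}\colon G_j\to G_i$, $i\leq j$, over a directed set $I$. A \textit{pro-Lie group} is a topological group isomorphic to the limit
\[
G=\Bigl\{(x_i)\in\prod_{i\in I}G_i: p_{ij}(x_j)=x_i \text{ whenever } i\leq j\Bigr\}
\]
of such a system. It is \textit{almost connected} if $G/G_0$ is compact.
\end{definition}

The projections $p_i\colon G\to G_i$ are not assumed to be surjective or open. As $I$ is directed, the sets $p_i^{-1}(U)$ with $U$ open in $G_i$ form a base of $G$. Compact groups and connected locally compact groups are examples of almost connected pro-Lie groups \cite{HMbook}.

We call a topological group \textit{complete} if all left Cauchy nets in it converge. Locally compact groups are complete, and completeness passes to products and closed subgroups. So every closed subgroup of a pro-Lie group is complete.

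\begin{remark}\label{Re:three}
Let $N$ be a closed subgroup of a topological group $G$. If $N$ and $G/N$ are separable, so is $G$. Indeed, take countable sets $S$ dense in $N$ and $D\subseteq G$ with dense image in $G/N$. The closure of $DS$ contains $DN$, which is dense in $G$ because the quotient mapping is open.
\end{remark}

\section{Separability of pro-Lie groups}\label{Sec:Lie}
We begin with a fact of linear algebra, to be applied to the Lie algebras of the groups $G_i$.

\begin{lemma}\label{Le:lin}
Let $E$ be the limit of a projective system of finite-dimensional real vector spaces $E_i$ and linear mappings $q_{ij}\colon E_j\to E_i$ over a directed set $I$, and let $q_i\colon E\to E_i$ be the projections.
\begin{enumerate}
\item[{\rm (a)}] For each $i$ there is $j\geq i$ with $q_i(E)=q_{ij}(E_j)$.
\item[{\rm (b)}] If $\bigcap_{j\in J}\ker q_j=\{0\}$ for some $J\subseteq I$ with $|J|\leq\cont$, then $E$ is separable.
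\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the direct limit of the dual spaces $E_i^*$ under the transposes $q_{ij}^*$, with canonical mappings $u_i\colon E_i^*\to V$. A linear functional on $V$ is a compatible family of elements of the spaces $E_i^{**}=E_i$. Hence $E$ is the algebraic dual of $V$ with the topology of pointwise convergence, and $q_i$ is the transpose of $u_i$. In particular $E\cong\R^B$, where $B$ is a basis of $V$.

(a) The kernel of $u_i$ is the directed union of the subspaces $\ker q_{ij}^*$, $j\geq i$. Being finite-dimensional, it equals one of them. The annihilators of $\ker u_i$ and $\ker q_{ij}^*$ in $E_i$ are $q_i(E)$ and $q_{ij}(E_j)$, respectively, so these coincide for that $j$.

(b) By hypothesis, no nonzero functional on $V$ vanishes on all the finite-dimensional subspaces $u_j(E_j^*)$, $j\in J$. So these subspaces span $V$. Thus $|B|\leq\cont$, and Theorem~\ref{Th:HMP} applies.
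\end{proof}

\begin{proposition}\label{Pr:comp}
If $G$ is a pro-Lie group with $\psi(G)\leq\cont$, then $G_0$ is separable.
\end{proposition}

\begin{proof}
Write $G$ as in Definition~\ref{Def:pro}, and use the notation of Lemma~\ref{Le:lin} with $E_i=L(G_i)$ and $q_{ij}=L(p_{ij})$. The coordinatewise exponential is a continuous mapping $\exp\colon E\to G$. Its image is connected and contains $e$, so the group $A=\hull{\exp E}$ lies in $G_0$.

Given $i\in I$, choose $j$ as in Lemma~\ref{Le:lin}(a). Since $p_j(G_0)\subseteq (G_j)_0=\hull{\exp E_j}$, we have
\[
p_i(G_0)\subseteq p_{ij}\bigl(\hull{\exp E_j}\bigr)=\hull{\exp q_{ij}(E_j)}=\hull{\exp q_i(E)}=p_i(A).
\]
So every basic open set that meets $G_0$ meets $A$. That is, $A$ is dense in $G_0$.

Each neighborhood of $e$ in $G$ contains the kernel of some $p_j$. As $\psi(G)\leq\cont$, there is $J\subseteq I$ with $|J|\leq\cont$ and $\bigcap_{j\in J}\ker p_j=\{e\}$. If $v\in\bigcap_{j\in J}\ker q_j$, then $\exp(tv)=e$ for all $t\in\R$, and this forces every coordinate of $v$ to be zero. By Lemma~\ref{Le:lin}(b), $E$ has a countable dense subset $S$. The countable group $\hull{\exp S}$ is dense in $A$, and hence in $G_0$.
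\end{proof}

The next lemma carries the bound on the pseudocharacter over to $G/G_0$.

\begin{lemma}\label{Le:quot}
Let $N$ be a closed complete subgroup of a topological group $G$. If $\psi(G)\leq\cont$ and $N$ is separable, then $\psi(G/N)\leq\cont$.
\end{lemma}

\begin{proof}
We have $w(N)\leq\cont$ by Theorem~\ref{Th:DG}. So there is a family $\mathcal U$ of at most $\cont$ open symmetric neighborhoods of $e$ in $G$ whose intersection is $\{e\}$ and whose traces on $N$ form a local base at $e$. Enlarging $\mathcal U$ in countably many steps, we may assume that it is closed under finite intersections and that each $U\in\mathcal U$ contains $V^2$ for some $V\in\mathcal U$. The quotient mapping is open and $G/N$ is homogeneous, so it is enough to show that $\bigcap_{U\in\mathcal U}UN=N$.

Let $x$ belong to this intersection, and choose $n_U\in N$ with $xn_U\in U$ for each $U\in\mathcal U$. Then
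\[
n_U^{-1}n_V=(xn_U)^{-1}(xn_V)\in UV\cap N\qquad (U,V\in\mathcal U).
\]
Hence the net $(n_U)$, directed by reverse inclusion, is left Cauchy in $N$. Let $n\in N$ be its limit. Then $xn\in\overline V\subseteq V^2$ for all $V\in\mathcal U$. Therefore $xn=e$ and $x\in N$.
\end{proof}

It remains to treat compact totally disconnected groups.

\begin{lemma}\label{Le:prof}
A compact totally disconnected group $K$ with $\psi(K)\leq\cont$ is homeomorphic to a product of $\cont$ finite spaces. In particular, it is separable.
\end{lemma}

\begin{proof}
Theorem~\ref{Th:vD} gives open normal subgroups $N_\alpha$, $\alpha<\cont$, not necessarily distinct, with trivial intersection. Put $M_\alpha=\bigcap_{\beta<\alpha}N_\beta$ for $\alpha\leq\cont$, so that $M_0=K$ and $M_\cont=\{e\}$. For $\alpha<\cont$, let $\pi_\alpha$ be the quotient homomorphism of $K$ onto the finite group $K/N_\alpha$, and let $F_\alpha=\pi_\alpha(M_\alpha)$. Fix representatives of the right cosets of $F_\alpha$ in $K/N_\alpha$, and write $\pi_\alpha(x)=f_\alpha(x)\,t$, where $f_\alpha(x)\in F_\alpha$ and $t$ is a representative. The mapping $f_\alpha\colon K\to F_\alpha$ is locally constant, and
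\begin{equation}\label{Eq:1}
f_\alpha(mx)=\pi_\alpha(m)f_\alpha(x)\qquad (m\in M_\alpha,\ x\in K).
\end{equation}

Let $y\in\prod_{\alpha<\cont}F_\alpha$. We show by induction on $\alpha\leq\cont$ that the closed set
\[
C_\alpha=\{x\in K: f_\beta(x)=y_\beta \text{ for all } \beta<\alpha\}
\]
is a coset of $M_\alpha$. This holds for $\alpha=0$. If $C_\alpha=M_\alpha x$, then by (\ref{Eq:1}) we can choose $x$ within this coset so that $f_\alpha(x)=y_\alpha$. Applying (\ref{Eq:1}) again gives $C_{\alpha+1}=(M_\alpha\cap N_\alpha)x=M_{\alpha+1}x$. If $\alpha$ is a limit ordinal, then $C_\alpha=\bigcap_{\beta<\alpha}C_\beta$ contains a point $x$ by compactness, and so $C_\alpha=\bigcap_{\beta<\alpha}M_\beta x=M_\alpha x$.

Thus $C_\cont$ is a single point for every $y$. So $(f_\alpha)\colon K\to\prod_{\alpha<\cont}F_\alpha$ is a continuous bijection, and it is a homeomorphism because $K$ is compact. Separability follows from Theorem~\ref{Th:HMP}.
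\end{proof}

We can now prove the main theorem. The equivalence of its first three conditions is the content of \cite[Theorems~3.1 and~3.9]{LMT}.

\begin{theorem}\label{Th:main}
For an almost connected pro-Lie group $G$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $G$ is separable;
\item[{\rm (b)}] $w(G)\leq\cont$;
\item[{\rm (c)}] $G$ is homeomorphic to a subspace of a separable Hausdorff space;
\item[{\rm (d)}] $\psi(G)\leq\cont$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{Th:DG} gives (a)$\Rightarrow$(b). The implications (a)$\Rightarrow$(c) and (b)$\Rightarrow$(d) are trivial.

(c)$\Rightarrow$(d). Let $D$ be a countable dense set in a Hausdorff space $X\supseteq G$, and let $x\in X$. Every point $y\neq x$ has an open neighborhood $U$ with $x\notin\overline U=\overline{U\cap D}$. So $\{x\}$ is the intersection of those open sets $X\setminus\overline C$, with $C\subseteq D$, that contain $x$. There are at most $\cont$ of them, whence $\psi(G)\leq\psi(X)\leq\cont$.

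(d)$\Rightarrow$(a). By Proposition~\ref{Pr:comp}, the group $G_0$ is separable. It is closed in $G$ and hence complete, so $\psi(G/G_0)\leq\cont$ by Lemma~\ref{Le:quot}. The group $G/G_0$ is compact and totally disconnected, so it is separable by Lemma~\ref{Le:prof}. By Remark~\ref{Re:three}, $G$ is separable.
\end{proof}

A topological group $G$ is \textit{$\omega$-narrow} if for each neighborhood $U$ of $e$ there is a countable set $C$ with $G=CU$. Lemma~\ref{Le:quot} also shortens the proof of the following extension of the main theorem, which is \cite[Theorem~3.12]{LMT}. For this extension alone we rely, as the original proof does, on results about dyadic spaces.

\begin{corollary}
Suppose that $G$ is an $\omega$-narrow group, $N$ is a closed almost connected pro-Lie subgroup, and $G/N$ is locally compact. If $G$ embeds as a subspace in a separable Hausdorff space, then $G$ is separable.
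\end{corollary}

\begin{proof}
As above, $\psi(G)\leq\cont$. So $N$ is separable by Theorem~\ref{Th:main}, and $\psi(G/N)\leq\cont$ by Lemma~\ref{Le:quot}. Take a compact $G_\delta$-set $F\subseteq G/N$ with nonempty interior. By compactness, the character of $F$ is at most $\cont$. Compact $G_\delta$-sets in coset spaces of $\omega$-narrow groups are dyadic \cite[Theorem~2]{Usp}. A dyadic compact space of character at most $\cont$ has weight at most $\cont$ \cite[3.12.12]{Eng}, and is therefore separable \cite[Theorem~10]{Eng2}. Countably many translates of $F$ cover $G/N$, so $G/N$ is separable and Remark~\ref{Re:three} applies.
\end{proof}

\section{Embedding theorems}\label{Sec:Emb}
Two classical embeddings into products are needed here. By Weil's completion theorem and the Peter--Weyl theorem, a precompact group embeds as a topological subgroup in a product of unitary groups $U(n)$, and in a product of circles if it is abelian (see \cite{AT}). By Guran's theorem \cite[Theorem~3.4.23]{AT}, an $\omega$-narrow group embeds in a product of second countable groups.

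If the group has weight at most $\cont$, then at most $\cont$ factors are needed in either case. Indeed, fix a local base at $e$ of size at most $\cont$. Each of its members contains the trace of a neighborhood that restricts only finitely many coordinates, and the coordinates that never occur can be discarded.

\begin{theorem}\label{Th:pseudo}{\rm (Leiderman--Morris--Tkachenko, \cite[Theorems~4.1 and~4.3]{LMT})}
If $G$ is a precompact group with $w(G)\leq\cont$, then some separable connected pseudocompact group $H$ with $w(H)\leq\cont$ contains $G$ as a closed topological subgroup. If $G$ is abelian, $H$ can be taken abelian.
\end{theorem}

\begin{proof}
Embed $G$ in a product $K$ of at most $\cont$ unitary groups, taking circles if $G$ is abelian. Then $K$ is compact, connected and separable, and $w(K^\R)\leq\cont$. Call a subset of $\R$ \textit{small} if it is the union of a bounded set and a countable set, and put
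\[
H=\bigl\{x\in K^\R: \text{for some } g\in G \text{ the set } \{t: x(t)\neq g\} \text{ is small}\bigr\}.
\]
The union of two small sets is small, so $H$ is a subgroup of $K^\R$. Since $\R$ is not small, the constant functions in $H$ are exactly those with value in $G$. They form a copy of $G$, which is closed in $H$ because the set of all constant functions is closed in $K^\R$.

The functions equal to $e$ outside $[-n,n]$ form a subgroup of $H$ isomorphic to $K^{[-n,n]}$. It is connected, and it is separable by Theorem~\ref{Th:HMP}. The increasing union of these subgroups, for $n=1,2,\ldots$, is dense in $K^\R$. Hence $H$ is connected and separable.

The functions equal to $e$ outside a countable set form a dense subgroup $\Sigma$ of $H$, and each countable subset of $\Sigma$ lies in a compact subproduct contained in $\Sigma$. So a continuous real-valued function on $H$ is bounded on $\Sigma$, and hence on $H$. Thus $H$ is pseudocompact.
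\end{proof}

The same device works for step functions. Given a topological group $P$, let $P^\bullet$ be the group of functions $[0,1)\to P$ that are constant on each interval $[a_k,a_{k+1})$ of some partition $0=a_0<\cdots<a_m=1$. With $\mu$ denoting Lebesgue measure, put
\[
O(U,\varepsilon)=\bigl\{f\in P^\bullet: \mu\{t: f(t)\notin U\}<\varepsilon\bigr\},
\]
where $U$ is an open neighborhood of $e$ in $P$ and $\varepsilon>0$. These sets are a local base at the identity for a Hausdorff group topology on $P^\bullet$, in which the constant functions form a closed copy of $P$ (Hartman--Mycielski \cite{HaMy}; see \cite[Section~3.8]{AT}).

\begin{theorem}\label{Th:path}{\rm (Leiderman--Morris--Tkachenko, \cite[Theorem~6.1]{LMT})}
For an $\omega$-narrow group $G$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $G$ embeds as a subspace in a separable regular space;
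\item[{\rm (b)}] $G$ embeds as a topological subgroup in a separable group;
\item[{\rm (c)}] $G$ embeds as a closed topological subgroup in a separable, path-connected, locally path-connected group.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (a)$\Rightarrow$(c) needs an argument. Under (a), Theorem~\ref{Th:DG} gives $w(G)\leq\cont$. So $G$ is a subgroup of a product $P$ of at most $\cont$ second countable groups. By Theorem~\ref{Th:HMP}, $P$ has a countable dense subset $D$ containing $e$. Let $H$ be the subgroup of $P^\bullet$ consisting of the functions whose last value lies in $G$. The constant functions in $H$ form a closed copy of $G$.

The step functions with rational partition points, values in $D$ and last value $e$ form a countable subset of $H$. This subset meets every set $fO(U,\varepsilon)$: replace each value $v$ of $f$ by an element of $D\cap vU$, and then alter the result on a set of measure less than $\varepsilon$ to make the partition points rational and the last value $e$. Hence $H$ is separable.

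For $f\in H$ and $r\in[0,1]$, let $f_r$ equal $f$ on $[0,r)$ and $e$ on $[r,1)$. Then $f_r\in H$. The functions $f_r$ and $f_s$ differ on a set of measure at most $|r-s|$, so $r\mapsto f_r$ is a path in $H$ from the identity to $f$. If $f\in O(U,\varepsilon)$, the whole path lies in $O(U,\varepsilon)$. Thus $H$ and all its basic neighborhoods $H\cap O(U,\varepsilon)$ are path-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A.~V.~Arhangel'skii and M.~G.~Tkachenko,
\emph{Topological Groups and Related Structures},
Atlantis Press and World Scientific, Paris--Amsterdam, 2008.

\bibitem{CI} W.~W.~Comfort and G.~L.~Itzkowitz,
Density character in topological groups,
\emph{Math. Ann.} \textbf{226} (1977), 223--227.

\bibitem{Eng2} R.~Engelking,
Cartesian products and dyadic spaces,
\emph{Fund. Math.} \textbf{57} (1965), 287--304.

\bibitem{Eng} R.~Engelking,
\emph{General Topology}, Heldermann, Berlin, 1989.

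\bibitem{Gl} H.~Gl\"ockner,
Simplified proofs for the pro-Lie group theorem and the one-parameter subgroup lifting lemma,
\emph{J. Lie Theory} \textbf{17} (2007), 899--902.

\bibitem{HaMy} S.~Hartman and J.~Mycielski,
On the imbedding of topological groups into connected topological groups,
\emph{Colloq. Math.} \textbf{5} (1958), 167--169.

\bibitem{HR} E.~Hewitt and K.~A.~Ross,
\emph{Abstract Harmonic Analysis}, Volume~I, Springer, Berlin, 1979.

\bibitem{Hodel} R.~E.~Hodel,
Cardinal functions I, in \emph{Handbook of Set-Theoretic Topology},
K.~Kunen and J.~E.~Vaughan, eds., North-Holland, Amsterdam, 1984.

\bibitem{HMbook} K.~H.~Hofmann and S.~A.~Morris,
\emph{The Lie Theory of Connected Pro-Lie Groups},
European Mathematical Society, Z\"urich, 2007.

\bibitem{HM2} K.~H.~Hofmann and S.~A.~Morris,
The structure of almost connected pro-Lie groups,
\emph{J. Lie Theory} \textbf{21} (2011), 347--383.

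\bibitem{LMT} A.~G.~Leiderman, S.~A.~Morris and M.~G.~Tkachenko,
Density character of subgroups of topological groups,
\emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 5645--5664.
Theorem numbers refer to the January 2015 version, arXiv:1501.02877.

\bibitem{Tk} M.~G.~Tkachenko,
The weight and Lindel\"of property in spaces and topological groups,
arXiv:1509.02874 (2015).

\bibitem{Usp} V.~V.~Uspenskij,
Compact quotient spaces of topological groups and Haydon spectra,
\emph{Math. Notes Acad. Sci. USSR} \textbf{42} (1987), 827--831.

\end{thebibliography}
\end{document}
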